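# A short proof of the scattering theorem for non-selfadjoint extensions of symmetric operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherednichenko, Kiselev and Silva proved existence, completeness and explicit formulae for the wave operators of almost solvable extensions of a symmetric operator. We give a short proof of their theorem, and of their formula for the scattering matrix, using only textbook results. The proof rests on one identity for the adjoint operator and one application of the maximum principle.

## 1. Previous results and what is new

Pavlov [P] introduced the symmetric functional model of a dissipative operator. Naboko [N1, N2] used it to define smooth vectors and to construct wave operators for additive non-selfadjoint perturbations. Ryzhov [R] built the model for extensions of symmetric operators. On this basis Cherednichenko, Kiselev and Silva proved their main result [CKS, Theorem 6.3] and computed the scattering matrix [CKS, Theorem 7.3].

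Their proof is the simplest I know of, and the accounts [CKS2, CEKRS] follow the same route. It has four stages before the wave operators are constructed. We replace all four.

| In [CKS] | Here |
|---|---|
| The self-adjoint dilation, its spectral representation and the Hardy-class estimates, quoted from [R] | Green's identity on defect vectors (Lemma 1) |
| Model formulae for the resolvent of each extension, then their restriction to smooth vectors (§§3–4 and the Appendix) | The single identity (10) for $A^*$, and duality |
| Naboko's theorems on boundary values of operator functions, quoted from [N2] | The maximum principle (Lemma 2) |
| Identification of the absolutely continuous subspace by the F. and M. Riesz theorem and a Rosenblum-type lemma (§5) | An orthogonality argument |

The contribution is this proof. It also gives slightly more. The theorem requires smooth vectors to be dense in $\mathcal H_{\rm ac}(A_0)$. In [CKS, Theorem 5.5] this is proved under an extra Hilbert–Schmidt assumption, with a pointer to [N2] for weaker conditions. We derive it from the hypotheses of the main theorem alone.

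Several ideas are borrowed. Building a model on kernel vectors goes back to de Branges and Rovnyak; see [BKS] for the half-plane. Formula (9) is a variant of Štraus's definition of the characteristic function; compare [BMNW]. Results like Lemma 2 are in [N2] and [Y, Chapter 1], and the finite-rank reduction in its proof is standard. Lemma 4(i), the idea of obtaining a wave operator by changing one component of a model vector, and the passage to the scattering matrix follow [N1, CKS]. Every step is proved below.

## 2. Setting and statement

Hilbert spaces are separable, and inner products are linear in the first argument.

### Extensions

Let $A$ be a closed, densely defined symmetric operator in $\mathcal H$ with equal deficiency indices. Assume that $A$ is completely non-selfadjoint, that is, $\bigcap_{z\notin\mathbb R}\operatorname{ran}(A-z)=\{0\}$. Let $(E,\Gamma_1,\Gamma_0)$ be a boundary triple: the map $(\Gamma_0,\Gamma_1):\operatorname{dom}A^*\to E\oplus E$ is onto, and
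$$\langle A^*f,g\rangle-\langle f,A^*g\rangle=\langle\Gamma_1f,\Gamma_0g\rangle-\langle\Gamma_0f,\Gamma_1g\rangle .$$

Fix a bounded operator $\alpha\ge0$ in $E$ with $\ker\alpha=\{0\}$. For $\varkappa\in\mathcal B(E)$, let $A_\varkappa$ be the restriction of $A^*$ by the condition $\Gamma_1f=\frac12\alpha\varkappa\alpha\Gamma_0f$. Put $\chi_\varkappa^\pm=(I\pm i\varkappa)/2$. Call $\varkappa$ *admissible* if $A_\varkappa$ has a regular point in each half-plane $\mathbb C_\pm$.

We use these basic facts about boundary triples [S, Chapter 14].

- We have $\operatorname{dom}A=\ker\Gamma_0\cap\ker\Gamma_1$ and $A_\varkappa^*=A_{\varkappa^*}$. Also $\mathbb C_\mp\subset\rho(A_{\pm iI})$.
- For non-real $z$, the map $\Gamma_0:\ker(A^*-z)\to E$ is bijective. The Weyl function is defined by $M(z)\Gamma_0=\Gamma_1$ on this kernel. It is analytic, $M(\bar z)=M(z)^*$, and $\operatorname{Im}M(z)$ is positive and boundedly invertible for $z\in\mathbb C_+$.

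The characteristic function is
$$S(z)=I-i\alpha\bigl(M(z)+\tfrac i2\alpha^2\bigr)^{-1}\alpha,\qquad z\in\mathbb C_+.$$
It is contractive (see §3), so it has strong boundary values $S(k)$ for a.e. $k\in\mathbb R$. In [CKS], $S-I$ is assumed compact up to the real line. We need only the following form of this assumption.

**(H)** $S(z)-I$ is compact for $z\in\mathbb C_+$, and $S(k)-I$ is compact for a.e. $k\in\mathbb R$.

### The model

Write $L^2=L^2(\mathbb R;E)=H^2_+\oplus H^2_-$, with Riesz projections $P_\pm$. Let $\mathfrak H$ be the completion, modulo null vectors, of the space of pairs $x=\binom{\tilde g}{g}\in L^2\oplus L^2$ with
$$\|x\|^2=\langle x_+,\tilde g\rangle+\langle x_-,g\rangle,\qquad x_+=\tilde g+S^*g,\quad x_-=S\tilde g+g .$$
The maps $\iota_+\phi=\binom\phi0$ and $\iota_-\phi=\binom0\phi$ are isometries $L^2\to\mathfrak H$, and $x_\pm=\iota_\pm^*x$. So $x_\pm\in L^2$ are defined for every $x\in\mathfrak H$, and together they determine $x$.

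Bounded scalar functions of $k$ act on $\mathfrak H$ by multiplication and commute with $x\mapsto x_\pm$. Bounded a.e. convergence of such multipliers implies strong convergence.

The subspaces $D_\pm=\iota_\pm H^2_\pm$ are orthogonal, since $SH^2_+\subset H^2_+$. Set
$$K=(D_+\oplus D_-)^\perp=\{x:\ x_+\in H^2_-,\ x_-\in H^2_+\}.$$
With $c=(2\pi)^{-1/2}$, define
$$F_\pm u(z)=-c\,\alpha\Gamma_0(A_{\pm iI}-z)^{-1}u,\qquad u\in\mathcal H,\ z\in\mathbb C_\mp .$$
The model map of [CKS] is the unitary $\Phi:\mathcal H\to K$ determined by $(\Phi u)_\pm=F_\pm u$. We construct it in Lemma 1. Put $J=\Phi^*P_K$. Then $\ker J=D_+\oplus D_-$, and
$$\|Jx\|^2=\|x\|^2-\|P_+x_+\|^2-\|P_-x_-\|^2. \tag{1}$$

### Smooth vectors and wave operators

Define $C_\varkappa x=\chi_\varkappa^+x_++\chi_\varkappa^-x_-$ and $\mathfrak N^\varkappa=\ker C_\varkappa$. Then $C_\varkappa\iota_\pm$ is multiplication by the boundary values of $\theta^\varkappa_\pm$, where
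$$\theta_+^\varkappa(z)=I+\chi_\varkappa^-(S(z)-I)\quad(z\in\mathbb C_+),\qquad \theta_-^\varkappa(z)=I+\chi_\varkappa^+(S(\bar z)^*-I)\quad(z\in\mathbb C_-).$$

As in [CKS], the set of *smooth vectors* is
$$\widetilde N^\varkappa=J\ker(P_+C_\varkappa)\cap J\ker(P_-C_\varkappa),$$
and $N^\varkappa$ is its closure. On smooth vectors one sets
$$e^{-itA_\varkappa}u=\lim_{n\to\infty}(I+itA_\varkappa/n)^{-n}u .$$
Inverses are taken within $\widetilde N^\varkappa$. Lemma 4 shows that they and the limit exist.

For $u\in\widetilde N^\mu$ and $u'\in\widetilde N^\nu$, the relation $W_\pm(A_\nu,A_\mu)u=u'$ means
$$\|e^{-itA_\nu}u'-e^{-itA_\mu}u\|\to0\qquad(t\to\pm\infty).$$
If $A_\nu$ is self-adjoint, this says $u'=\lim e^{itA_\nu}e^{-itA_\mu}u$.

Given $\mu$ and $\nu$, let $X_n$ be the set of $k\in\mathbb R$ at which the four operators $\theta_\pm^\mu(k),\theta_\pm^\nu(k)$ have inverses of norm at most $n$. For $\varkappa\in\{\mu,\nu\}$, put $\mathfrak N_\circ^\varkappa=\bigcup_n1_{X_n}\mathfrak N^\varkappa\subset\mathfrak N^\varkappa$.

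**Theorem.** *Assume* (H), *and let $\mu,\nu,\varkappa$ be admissible.*

**(a)** *The wave operators $W_\pm(A_\nu,A_\mu)$ are single-valued. They map $J\mathfrak N_\circ^\mu$, which is dense in $N^\mu$, bijectively onto $J\mathfrak N_\circ^\nu$, which is dense in $N^\nu$. For $x\in\mathfrak N^\mu_\circ$,*
$$W_\mp(A_\nu,A_\mu)Jx=J\bigl(x-\iota_\pm(\theta_\pm^\nu)^{-1}C_\nu x\bigr). \tag{2}$$
*In two-component notation, (2) reads*
$$W_-J\binom{\tilde g}{g}=J\binom{-(\theta_+^\nu)^{-1}\theta_-^\nu g}{g},\qquad W_+J\binom{\tilde g}{g}=J\binom{\tilde g}{-(\theta_-^\nu)^{-1}\theta_+^\nu\tilde g}. \tag{3}$$

**(b)** *If $\varkappa=\varkappa^*$, then $N^\varkappa=\mathcal H_{\rm ac}(A_\varkappa)$.*

**(c)** *The map $U:J\binom{\tilde g}{g}\mapsto\tilde g$, for $\binom{\tilde g}{g}\in\mathfrak N^0$, extends to a unitary from $\mathcal H_{\rm ac}(A_0)$ onto the weighted space $L^2(I-S^*S)$. It turns $A_0$ into multiplication by $k$. On a dense set, the scattering operator $\Sigma=W_+(A_\varkappa,A_0)^{-1}W_-(A_\varkappa,A_0)$ satisfies*
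$$U\Sigma U^*=(\theta_+^\varkappa)^{-1}\theta_-^\varkappa(\theta_-^0)^{-1}\theta_+^0. \tag{4}$$
*If $\alpha=\sqrt2I$, then $G=(M+i)^{-1}$ is unitary from $L^2(I-S^*S)$ onto $L^2(4\operatorname{Im}M)$, where $M=M(k+i0)$, and*
$$GU\Sigma(GU)^*=(M-\varkappa)^{-1}(M^*-\varkappa)(M^*)^{-1}M. \tag{5}$$

Note that $2\theta_+^0=I+S$ and $2\theta_-^0=I+S^*$. So parts (a) and (b), for $(\mu,\nu)=(\varkappa,0)$ and $(0,\varkappa)$, give [CKS, Theorem 6.3] with its four formulae. As there, (3) is read in the sense of (2) when $x$ is not a pair of $L^2$ functions. Formula (5) is [CKS, Theorem 7.3].

## 3. The basic identity

On $\mathcal D=\{f\in\operatorname{dom}A^*:\Gamma_1f\in\operatorname{ran}\alpha\}$ define
$$a_\pm f=\tfrac12\alpha\Gamma_0f\mp i\alpha^{-1}\Gamma_1f .$$
Then $a_++a_-=\alpha\Gamma_0$, and Green's identity becomes
$$\langle A^*f,g\rangle-\langle f,A^*g\rangle=i\langle a_+f,a_+g\rangle-i\langle a_-f,a_-g\rangle. \tag{6}$$
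The boundary condition becomes
$$\operatorname{dom}A_\varkappa=\{f\in\mathcal D:\chi_\varkappa^+a_+f=\chi_\varkappa^-a_-f\},\qquad\text{and on this set }\ a_\pm f=\chi_\varkappa^\mp\alpha\Gamma_0f. \tag{7}$$

Call $f\in\mathcal D$ a *defect vector* at $\lambda\in\mathbb C_\pm$ if $A^*f=\lambda f$. For $f\in\ker(A^*-\lambda)$ and $e\in E$, the statement "$f\in\mathcal D$ and $a_\pm f=e$" is equivalent to
$$\bigl(M(\lambda)\pm\tfrac i2\alpha^2\bigr)\Gamma_0f=\pm i\alpha e .$$
So $a_\pm f$ can be prescribed arbitrarily. Since $a_\mp f=\alpha\Gamma_0f-e$, defect vectors satisfy
$$S(\lambda)a_+f+a_-f=0\quad(\lambda\in\mathbb C_+),\qquad a_+f+S(\bar\lambda)^*a_-f=0\quad(\lambda\in\mathbb C_-). \tag{8}$$
Taking $g=f$ in (6) now shows that $\|S(\lambda)\|\le1$.

For any $f\in\mathcal D$ and $u=(A^*-z)f$, we claim that
$$\begin{aligned}F_+u(z)&=-c\,\bigl(a_+f+S(\bar z)^*a_-f\bigr)&&(z\in\mathbb C_-),\\ F_-u(z)&=-c\,\bigl(S(z)a_+f+a_-f\bigr)&&(z\in\mathbb C_+).\end{aligned} \tag{9}$$
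Indeed, let $v=(A_{\pm iI}-z)^{-1}u$. By (7), $a_\pm v=\alpha\Gamma_0v$ and $a_\mp v=0$, so (9) holds with $v$ in place of $f$. The difference $f-v$ is a defect vector at $z$, and contributes nothing by (8).

**Lemma 1.** *There is a unitary $\Phi:\mathcal H\to K$ with $(\Phi u)_\pm=F_\pm u$. For $f\in\mathcal D$ and non-real $z$,*
$$\frac1{k-z}\,\Phi(A^*-z)f=\Phi f-\frac c{k-z}\binom{a_+f}{a_-f}. \tag{10}$$

*Proof.* For a defect vector $f$ at $\lambda$, set
$$\Phi f=\frac c{k-\lambda}\binom{a_+f}{a_-f}.$$
By (9), $F_\pm f(z)$ is a bounded analytic function divided by $z-\lambda$. By (8), the numerator vanishes at $\lambda$ if $\lambda$ lies in its half-plane. Hence $F_\pm f\in H^2_\mp$, with boundary values $(\Phi f)_\pm$, and so $\Phi f\in K$. Since $F_\pm$ are linear, $\Phi$ extends linearly to the span of the defect vectors.

Let $f$ be a defect vector at $\lambda\in\mathbb C_\pm$, and let $x\in K$, $u\in\mathcal H$. Then
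$$\langle x,\Phi f\rangle=\mp\tfrac ic\langle x_\pm(\bar\lambda),a_\pm f\rangle,\qquad \langle u,f\rangle=\mp\tfrac ic\langle F_\pm u(\bar\lambda),a_\pm f\rangle. \tag{11}$$
The first equality is Cauchy's formula. The second is (6) for the pair $(A_{\pm iI}-\bar\lambda)^{-1}u$ and $f$. Taking $u$ in the span and $x=\Phi u$ shows that $\Phi$ is isometric.

Since $a_\pm f$ is arbitrary, the first equality shows that the range of $\Phi$ is dense in $K$. Its domain is dense too. Indeed, if $u$ is orthogonal to all defect vectors, the second equality gives $\Gamma_0v=0$ for $v=(A_{\pm iI}-\bar\lambda)^{-1}u$. Then also $\Gamma_1v=0$. So $u\in\operatorname{ran}(A-\bar\lambda)$ for every non-real $\lambda$, and $u=0$.

Thus $\Phi$ extends to a unitary, and (11) gives $(\Phi u)_\pm=F_\pm u$ for every $u$. Finally, the left sides of (9) equal $(\Phi A^*f)_\pm(z)-z(\Phi f)_\pm(z)$. Passing to boundary values shows that the two sides of (10) have the same $\pm$ components. ∎

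## 4. Invertibility on the real line

We use the analytic Fredholm theorem [RS, Theorem VI.14]: if $T$ is analytic and compact-valued on a connected open set, then $I+T$ is invertible either nowhere or everywhere off a discrete set.

**Lemma 2.** *Let $T$ be a bounded analytic function on $\mathbb C_+$ whose values, and almost all of whose strong boundary values, are compact operators in $E$. Then $T(k+i\varepsilon)\to T(k)$ in norm for a.e. $k$. If $I+T$ is invertible at one point of $\mathbb C_+$, then $I+T(k)$ is invertible for a.e. $k$.*

*Proof.* Let $\mathcal R$ be a countable set of finite-rank operators that is dense in the compact operators. Write $\mathcal P$ for the Poisson integral. For $R\in\mathcal R$, the Poisson representation of $T-R$ gives
$$\|T(z)-R\|\le\mathcal P\bigl[\|T(\cdot)-R\|\bigr](z). \tag{12}$$
By Fatou's theorem, $\limsup_{\varepsilon\downarrow0}\|T(k+i\varepsilon)-T(k)\|\le2\|T(k)-R\|$ for a.e. $k$ and all $R\in\mathcal R$. This proves the first claim.

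Suppose the second claim fails. Then for some $R\in\mathcal R$ the set
$$X=\{k:\ I+T(k)\text{ is not invertible},\ \|T(k)-R\|\le\tfrac14\}$$
has positive measure. Put
$$L=1+\sup\|T-R\|,\qquad w=\mathcal P\bigl[\tfrac141_X+L1_{\mathbb R\setminus X}\bigr],\qquad\Omega=\{z\in\mathbb C_+:w(z)<\tfrac12\}.$$
For a.e. $k\in X$, the point $k+i\varepsilon$ lies in $\Omega$ for all small $\varepsilon$. For a.e. $k\notin X$, it lies outside $\Omega$ for all small $\varepsilon$. In particular, the open set $\Omega$ is nonempty.

By (12), $\|T-R\|<\frac12$ on $\Omega$. So the finite determinant
$$d(z)=\det\Bigl(\bigl[I+R(I+T(z)-R)^{-1}\bigr]\big|_{\operatorname{ran}R}\Bigr)$$
is analytic on $\Omega$ and bounded there by some $m>0$. It vanishes exactly where $I+T$ is not invertible. By the first claim, $d(k+i\varepsilon)\to0$ for a.e. $k\in X$.

Fix $n\in\mathbb N$ and define
$$v=\max\bigl\{0,\ \log(|d|/m)+n(\tfrac12-w)\bigr\}\ \text{ on }\Omega,\qquad v=0\ \text{ on }\mathbb C_+\setminus\Omega .$$
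On $\Omega$ we have $0\le v\le n(\frac12-w)$, so $v$ is bounded and continuous on $\mathbb C_+$. It is subharmonic in $\Omega$, and the sub-mean inequality is trivial at the remaining points. Its vertical boundary limits are zero a.e. The maximum principle and dominated convergence give
$$v(z+i\varepsilon)\le\mathcal P[v(\cdot+i\varepsilon)](z)\to0,$$
so $v=0$.

Letting $n\to\infty$ shows that $d=0$ on $\Omega$. This contradicts the analytic Fredholm theorem. ∎

From now on we assume (H), and all parameters are admissible.

**Corollary 3.** *For a.e. $k$, the operators $\theta_\pm^\varkappa(k\pm i\varepsilon)$ converge in norm to invertible operators $\theta_\pm^\varkappa(k)$. In particular, $1_{X_n}\to1$ a.e.*

*Proof.* Let $\lambda\in\mathbb C_\pm\cap\rho(A_\varkappa)$, and suppose $\theta_\pm^\varkappa(\lambda)e=0$. By (7) and (8), the defect vector $f$ at $\lambda$ with $a_\pm f=e$ lies in $\operatorname{dom}A_\varkappa$. Hence $f=0$ and $e=0$. By the Fredholm alternative, $\theta^\varkappa_\pm(\lambda)$ is invertible. Now apply Lemma 2 to $\theta_+^\varkappa(z)-I$ and to $\theta_-^\varkappa(\bar z)^*-I$. ∎

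## 5. Smooth vectors

**Lemma 4.**

(i) *$J$ maps $\mathfrak N^\varkappa$ bijectively onto $\widetilde N^\varkappa$.*

(ii) *For $x\in\mathfrak N^\varkappa$ and non-real $z$, the vector $v=J\frac x{k-z}$ is the unique smooth solution of $(A_\varkappa-z)v=Jx$.*

(iii) *For $x\in\mathfrak N^\varkappa$ and $t\in\mathbb R$, we have $e^{-itA_\varkappa}Jx=Je^{-ikt}x$.*

*Proof.* (i) Clearly $J\mathfrak N^\varkappa\subset\widetilde N^\varkappa$. Observe that $C_\varkappa D_\pm=\theta^\varkappa_\pm H^2_\pm\subset H^2_\pm$.

Suppose $u=Jx=Jy$ with $P_+C_\varkappa x=0=P_-C_\varkappa y$. Write $x-y=d_++d_-$ with $d_\pm\in D_\pm$. The vector $x-d_-=y+d_+$ is annihilated by both $P_+C_\varkappa$ and $P_-C_\varkappa$. So it is a preimage of $u$ in $\mathfrak N^\varkappa$.

For injectivity, suppose $C_\varkappa(d_++d_-)=0$ with $d_\pm\in D_\pm$. Then $C_\varkappa d_\pm=0$ by orthogonality, so $d_\pm=0$ by Corollary 3.

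(ii) For $f\in\operatorname{dom}A_{\varkappa^*}$, formula (7) gives $a_\pm f=(\chi_\varkappa^\pm)^*\alpha\Gamma_0f$. Pairing $x$ with (10) at $\bar z$, we obtain
$$\bigl\langle v,(A_{\varkappa^*}-\bar z)f\bigr\rangle=\langle Jx,f\rangle-c\int_{\mathbb R}\frac{\langle (C_\varkappa x)(k),\alpha\Gamma_0f\rangle}{k-z}\,dk=\langle Jx,f\rangle .$$
Since $A_{\varkappa^*}^*=A_\varkappa$, this says that $v\in\operatorname{dom}A_\varkappa$ and $(A_\varkappa-z)v=Jx$.

For uniqueness, let $(A_\varkappa-z)Jy=0$ with $y\in\mathfrak N^\varkappa$. Take a non-real $z_0\in\rho(A_\varkappa)$. Then
$$Jy=(z-z_0)(A_\varkappa-z_0)^{-1}Jy=J\tfrac{z-z_0}{k-z_0}y .$$
By (i), $\frac{k-z}{k-z_0}y=0$, so $y=0$.

(iii) By (ii), $(I+itA_\varkappa/n)^{-n}Jx=J(1+itk/n)^{-n}x$. These multipliers converge boundedly to $e^{-ikt}$. ∎

## 6. Proof of the theorem

### Part (a)

By the Paley–Wiener theorem, for $\phi\in L^2$ the norm $\|P_\pm e^{-ikt}\phi\|$ tends to $\|\phi\|$ as $t\to\mp\infty$, and to $0$ as $t\to\pm\infty$. So (1) gives, for every $y\in\mathfrak H$,
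$$\lim_{t\to\mp\infty}\|Je^{-ikt}y\|^2=\|y\|^2-\|y_\pm\|^2=\operatorname{dist}(y,\iota_\pm L^2)^2 .$$
Let $x\in\mathfrak N^\mu$ and $x'\in\mathfrak N^\nu$. Taking $y=x-x'$ and using Lemma 4, we find
$$W_\mp(A_\nu,A_\mu)Jx=Jx'\iff x'=x-\iota_\pm\phi\ \text{ for some }\phi\in L^2. \tag{13}$$

The vector $x-\iota_\pm\phi$ lies in $\mathfrak N^\nu$ exactly when $\theta_\pm^\nu\phi=C_\nu x$. By Corollary 3, this equation has at most one solution, so the wave operators are single-valued. If $x=1_{X_n}x$, then $\phi=(\theta^\nu_\pm)^{-1}C_\nu x$ lies in $L^2$, and $x'=1_{X_n}x'$. This proves (2), and shows that $J\mathfrak N_\circ^\mu$ is mapped into $J\mathfrak N_\circ^\nu$.

Condition (13) is symmetric in $x$ and $x'$, so $W_\mp(A_\mu,A_\nu)$ is the inverse map. Finally, $1_{X_n}x\to x$ for every $x\in\mathfrak H$ by Corollary 3. With Lemma 4(i), this gives both density statements.

### Part (b)

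By Lemma 4(iii), the bounded map $J|_{\mathfrak N^\varkappa}$ intertwines two unitary groups. It therefore intertwines their spectral projections: $1_\delta(A_\varkappa)Jx=J1_\delta x$ for Borel sets $\delta$. The right side vanishes when $\delta$ is a null set. Hence $N^\varkappa\subset\mathcal H_{\rm ac}(A_\varkappa)$.

Conversely, let $u\in\mathcal H_{\rm ac}(A_\varkappa)$ be orthogonal to $N^\varkappa$. Put $h(z)=\alpha\Gamma_0(A_\varkappa-z)^{-1}u$. Since $(\chi_\varkappa^\pm)^*=\chi_\varkappa^\mp$, formulae (7) and (9) give
$$F_\pm u(z)=-c\,\theta_\pm^\varkappa(\bar z)^*h(z),\qquad z\in\mathbb C_\mp .$$
By Corollary 3, the limits $h(k\pm i0)$ therefore exist a.e.

Define $X_n$ with $\mu=\nu=\varkappa$, and let $\phi\in L^2$ be supported in $X_n$. The vector $x=\iota_+(\theta_+^\varkappa)^{-1}\phi-\iota_-(\theta_-^\varkappa)^{-1}\phi$ lies in $\mathfrak N^\varkappa$. Hence
$$0=\langle u,Jx\rangle=\langle\Phi u,x\rangle=c\int_{X_n}\langle h(k+i0)-h(k-i0),\phi(k)\rangle\,dk .$$
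Thus $h(k+i0)=h(k-i0)$ a.e.

For a defect vector $f$ at $\lambda$, formulae (6) and (7) give
$$\langle u,f\rangle+(z-\bar\lambda)\langle(A_\varkappa-z)^{-1}u,f\rangle=i\langle h(z),\chi_\varkappa^+a_+f-\chi_\varkappa^-a_-f\rangle .$$
So the jump of $\langle(A_\varkappa-z)^{-1}u,f\rangle$ across $\mathbb R$ vanishes a.e. This jump is $2\pi i$ times the density of the absolutely continuous measure $\delta\mapsto\langle1_\delta(A_\varkappa)u,f\rangle$. Hence the measure is zero, and $\langle u,f\rangle=0$. The defect vectors span a dense set, by the proof of Lemma 1, so $u=0$.

### Part (c)

The identity
$$\|x\|^2-\|x_-\|^2=\langle(I-S^*S)\tilde g,\tilde g\rangle$$
defines $\tilde g\in L^2(I-S^*S)$, by continuity, for every $x\in\mathfrak H$. If $x\in\mathfrak N^0$, then $x_+=-x_-$, so the left side equals $\|Jx\|^2$ by (1). Thus $U$ is isometric. It turns $A_0$ into multiplication by $k$, by Lemma 4(iii).

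Let $\tilde g\in L^2$ be supported in some $X_n$, defined for the pair $0,\varkappa$. Such functions are dense in $L^2(I-S^*S)$. With $g=-(\theta_-^0)^{-1}\theta_+^0\tilde g$, we have $\binom{\tilde g}{g}\in\mathfrak N_\circ^0$. So $U$ has dense range, and by (b) it extends to the stated unitary.

By (3), $W_-(A_\varkappa,A_0)$ replaces the first component by $-(\theta_+^\varkappa)^{-1}\theta_-^\varkappa g$. The operator $W_+(A_\varkappa,A_0)^{-1}=W_+(A_0,A_\varkappa)$ leaves the first component unchanged. This proves (4).

Now let $\alpha=\sqrt2I$. Then $I-S(z)=2i(M(z)+i)^{-1}$ is both compact and invertible, so $\dim E<\infty$. The matrix Herglotz function $M$ therefore has boundary values a.e. From $S=(M-i)(M+i)^{-1}$ we get
$$I-S^*S=G^*(4\operatorname{Im}M)G,\qquad\theta_+^\varkappa=(M-\varkappa)G,\qquad\theta_-^\varkappa=(M^*-\varkappa)G^* .$$
The first identity shows that $G$ is unitary between the weighted spaces. Substituting the other two into (4) gives (5). ∎

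## 7. The model-free description of smooth vectors

The proof is complete. We add that (9) also recovers the description of $\widetilde N^\varkappa$ that follows from [CKS, Corollary 4.4], so the theorem holds with either definition:

*A vector $u$ is smooth if and only if $h(z)=\alpha\Gamma_0(A_\varkappa-z)^{-1}u$ agrees on $\rho(A_\varkappa)\cap\mathbb C_\pm$ with functions $h_\pm\in H^2_\pm$.*

Write $\chi^\pm=\chi^\pm_\varkappa$. By (7) and (9), at regular points of the respective half-planes,
$$F_+u=-c\,(\chi^-+S(\bar z)^*\chi^+)h,\qquad F_-u=-c\,(S(z)\chi^-+\chi^+)h. \tag{14}$$
If $h_\pm\in H^2_\pm$, put $x=\Phi u+c\binom{\chi^-h_+}{\chi^+h_-}$. Then $Jx=u$ and $x_\pm=\pm c\chi^\mp(h_+-h_-)$. Since $\chi^+$ and $\chi^-$ commute, $C_\varkappa x=0$.

Conversely, let $u=Jx$ with $C_\varkappa x=0$, and put $p=x_+-x_-$. Then $x_\pm=\pm\chi^\mp p$. From $\Phi u=x-\iota_+P_+x_+-\iota_-P_-x_-$ we see that (14) holds with $\pm c^{-1}P_\pm p$ in place of $h$ on $\mathbb C_\pm$. The factors in (14) are invertible at regular points. This follows from the proof of Corollary 3, because $I+YZ$ is invertible whenever $I+ZY$ is. Hence $h=\pm c^{-1}P_\pm p$ at those points, as required.
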